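\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\A{{\mathbb A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand{\ti}{\vartheta}
\newcommand{\Ti}{\Theta}
\newcommand\al{\alpha}
\newcommand{\be}{\beta}
\newcommand\la{\lambda}
\newcommand\s{{\sigma}}
\newcommand\ssm{\smallsetminus}
\newcommand\rsa{\rightsquigarrow}
\newcommand\noin{\noindent}

\begin{document}

\title[The tableau formula for theta polynomials]
{The tableau formula for theta polynomials via~exchange~relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E05; Secondary 05E14, 14N15}

\begin{abstract}
We give a short proof of Tamvakis' tableau formula for the theta
polynomials of Buch, Kresch, and Tamvakis. The raising operator
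definition is written as a contour integral indexed by a word in three
letters, and the branching rule is obtained by carrying one parameter
across the word and back. The proof uses no Pieri rule, Schubert
polynomials, or geometry.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A Schur polynomial is both a Jacobi-Trudi determinant and a generating
function for tableaux. One passes from the first description to the
second by a branching rule: setting aside one variable removes a
horizontal strip from the Young diagram. The same is true of the Schur
$Q$-functions, with a Pfaffian in place of the determinant and with each
strip weighted by a power of $2$. The theta polynomials
$\Ti_\la(x\,;y)$ of Buch, Kresch, and Tamvakis \cite{BKT2}, which
represent the Schubert classes on symplectic Grassmannians, interpolate
between these two families. They are defined by raising operators that
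vary with the $k$-strict partition $\la$, and this makes their branching
rule much harder to see. Our subject is the following theorem of
Tamvakis \cite[Thm.\ 5]{T1}, whose terms are explained in
\S \ref{prelim}.

\begin{thm}
\label{main}
For every $k\geq 0$ and every $k$-strict partition $\la$,
\[
\Ti_\la(x\,;y) = \sum_U 2^{n(U)}(xy)^U,
\]
where $U$ runs over the $k$-bitableaux of shape $\la$.
\end{thm}

In \cite{T1} the branching rule is deduced from a mirror identity, and
the mirror identity from the Pieri rule for the $\Ti_\la$. That rule is
established in \cite{BKT2} by a long substitution algorithm. One can
replace the algorithm by geometry, combining the Pieri rule of
\cite{BKT1} with the degeneracy locus formula of Anderson and Fulton
\cite{AF}. The shortest alternative that we know of passes through
Schubert polynomials. Ikeda and Matsumura \cite{IM}, and then Tamvakis
and Wilson \cite{TW}, showed that double theta polynomials are compatible
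with divided differences, and identified them with the Grassmannian
double Schubert polynomials of \cite{IMN}. The nilCoxeter formula for
Schubert polynomials \cite{FK} then expresses $\Ti_\la$ as a sum over
reduced factorizations. It remains to convert these into weighted
tableaux. This conversion is \cite[Prop.\ 5]{T1}, which is derived there
from Theorem \ref{main} itself. The later tableau formulas of \cite{T2}
also rest on \cite{T1}, although it is remarked in \cite{T2} that the
description of the strips by unimodal elements can be checked directly.

The proof given here goes straight from the raising operators to the
tableaux. We encode $\la$ by a word in the letters $0,1,2$ and write
$\Ti_\la$ as an integral with one parameter attached to each letter.
Interchanging two adjacent parameters changes the integral by a multiple
of a single integral of the same kind. Apart from one residue
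computation, this comes down to the identity
\begin{equation}
\label{key}
(u+p)(u'-q)-(u+q)(u'-p) = (p-q)(u+u').
\end{equation}
We then set all the parameters but one equal to zero, move the remaining
one to the front of the word, change its sign, and move it back. The
round trip removes one $x$ variable, and its effect on the word is the
branching rule. There is no need for Weyl groups, for a basis theorem,
or for an identification of $\Ti_\la$ with any other object. The only
results that we quote are the two classical descriptions of Schur
polynomials.

Several ingredients have earlier sources. The exchange relation
(Proposition \ref{exch}) is an integral form of the divided difference
property in \cite{IM, TW}, which are the works closest to ours. The
operator $C_N(z)$ below is that of Fomin and Kirillov \cite{FK}. Its
factors act on three-letter words as the $R$- and $K$-matrices of
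Halacheva, Knutson, and Zinn-Justin \cite{HKZ}, and the round trip is a
familiar device for integrable systems with a boundary \cite{Sk}. Kernels
like ours occur in the Gysin formulas of Darondeau and Pragacz \cite{DP}.
The final passage from the branching rule to tableaux is the one in
\cite{T1}. Our contribution is to obtain the branching rule directly from
the exchange relation, and to compute its coefficients from the original
definition of a $k$-horizontal strip.

Section \ref{prelim} contains the definitions and the encoding by words.
In \S \ref{exchsec} we prove the exchange relation and show that $C_N(z)$
governs the branching. We compute the matrix of $C_N(z)$ in
\S \ref{stripsec}, and deduce Theorem \ref{main} in \S \ref{tabsec}.

\section{Theta polynomials, tableaux, and words}
\label{prelim}

\subsection{Theta polynomials}
Fix an integer $k\geq 0$. We identify a partition $\la$ with its Young
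diagram, and write $[r,c]$ for the box in row $r$ and column $c$,
$\la'_c$ for the length of column $c$, and $\ell(\la)$ for the number of
non-zero parts. The partition is {\em $k$-strict} if no part greater than
$k$ is repeated. For $x=(x_1,x_2,\ldots)$ and $y=(y_1,\ldots,y_k)$,
define $\ti_r=\ti_r(x\,;y)$ by the expansion in powers of $1/u$
\[
\ti(u)=\sum_{r\in\Z}\ti_r\,u^{-r} =
\prod_i\frac{u+x_i}{u-x_i}\,\prod_{j=1}^k\Bigl(1+\frac{y_j}{u}\Bigr).
\]
For an integer sequence $\al$, let $\ti_\al=\prod_i\ti_{\al_i}$. If
$i<j$, the raising operator $R_{ij}$ adds $1$ to $\al_i$ and subtracts
$1$ from $\al_j$, and a monomial $R$ in these operators acts by
$R\,\ti_\al=\ti_{R\al}$. The {\em theta polynomial} of a $k$-strict
partition $\la$ is
\begin{equation}
\label{thetadef}
\Ti_\la(x\,;y)=\prod_{i<j}(1-R_{ij})
\prod_{(i,j)\in\cC(\la)}(1+R_{ij})^{-1}\,\ti_\la,
\end{equation}
where $\cC(\la)$ is the set of pairs $i<j$ with $\la_i+\la_j>2k+j-i$.
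Any monomial that involves some $R_{ij}$ with $j>\ell(\la)$ produces a
negative index and contributes zero. Such pairs may therefore be kept or
omitted at will in either product.

\subsection{Strips and tableaux}
We recall the definitions of \cite{BKT1, T1}. The box $[r,c]$ is a
{\em left box} if $c\leq k$ and a {\em right box} otherwise. We call
$r+|c-k-1|$ its {\em level}. A left box and a right box are
{\em $k$-related} if they have the same level. A horizontal
(respectively vertical) strip has at most one box in each column
(respectively row).

For $k$-strict partitions $\la$ and $\nu$, write $\la\to\nu$ if
$\la\ssm\nu$ is a vertical strip of left boxes, $\nu\ssm\la$ is a
horizontal strip, and the following hold for each $c\leq k$.

\medskip
\noin
(a) If $\nu'_c=\la'_c$, then at most one box of $\nu\ssm\la$ is
$k$-related to $[\la'_c,c]$.

\smallskip
\noin
(b) If $\nu'_c<\la'_c$, then for each $r$ with $\nu'_c\leq r\leq\la'_c$
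exactly one box of $\nu\ssm\la$ is $k$-related to $[r,c]$, and the boxes
of $\nu\ssm\la$ so obtained lie in a single row.

\medskip
\noin
Let $\A$ be the set of right boxes of $\nu\ssm\la$ that are $k$-related
to none of the left boxes named in (a) and (b). Two boxes of $\A$ are
connected if they have a common vertex.

\begin{defn}
\label{stripdef}
Let $\mu\subset\la$ be $k$-strict partitions. Choose
$p\geq\max(\la_1+1,\ell(\la)+2k)$ and let $\nu=(p+|\la|-|\mu|,\mu)$. If
$\la\to\nu$, then $\la/\mu$ is a {\em $k$-horizontal strip} and we write
$\mu\rsa\la$. In this case $n(\la/\mu)$ denotes the number of connected
components of $\A$ that avoid column $k+1$.
\end{defn}

Proposition \ref{dict} will confirm that the choice of $p$ is immaterial.

\begin{defn}
A {\em $k$-tableau} $T$ of shape $\la/\mu$ is a chain
$\mu=\la^0\rsa\la^1\rsa\cdots\rsa\la^m=\la$, recorded by placing the
entry $i$ in the boxes of $\la^i/\la^{i-1}$. We set
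$n(T)=\sum_i n(\la^i/\la^{i-1})$. A {\em $k$-bitableau} $U$ of shape
$\la$ consists of a filling of some $\mu\subset\la$ by the symbols
$1'<\cdots<k'$, strictly increasing along rows and weakly increasing down
columns, together with a $k$-tableau $T$ of shape $\la/\mu$. We set
$n(U)=n(T)$. The monomial $(xy)^U$ has a factor $x_i$ for each entry $i$
and a factor $y_j$ for each entry $j'$.
\end{defn}

\subsection{Words}
Let $w=w_1\cdots w_N$ be a word in the letters $0,1,2$ with exactly $k$
ones, and put $\ell=N-k$. We refer to $1,\ldots,N$ as {\em sites}. The
{\em index sequence} $\be_1<\cdots<\be_\ell$ of $w$ lists the numbers
$-a$ with $w_a=2$ and the numbers $a$ with $w_a=0$. The {\em shape} of
$w$ is the partition $\la$ given by
\[
\la_j=\begin{cases}
k+a & \text{if $\be_j=-a<0$},\\
\#\{b>a\ |\ w_b=1\} & \text{if $\be_j=a>0$}.
\end{cases}
\]
Thus the sites of the twos record the parts greater than $k$, and the
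subword of zeros and ones records the other parts in the usual way. This
is a bijection from our words to the $k$-strict partitions inside an
$(N-k)\times(N+k)$ rectangle. Appending a $0$ to $w$ does not change its
shape, and $w_N=0$ whenever $\ell(\la)<N-k$ and $\la_1<N+k$.

Since $\la'_{k+a}$ is the number of twos at sites $\geq a$, the box
$B_a=[\la'_{k+a}+1,k+a]$ just below column $k+a$ has level
\begin{equation}
\label{hdef}
h(a)=a+\la'_{k+a}=1+\#\{b\ |\ w_b=2\}+\#\{b<a\ |\ w_b\neq 2\}.
\end{equation}
In particular, $h(a+1)=h(a)$ if $w_a=2$, and $h(a+1)=h(a)+1$ otherwise.
Let $Z_\la(s)$ be the number of columns $c\leq k$ with
$\la'_c+k+1-c\geq s$. These columns form an initial segment of
$\{1,\ldots,k\}$, because $\la'_c-c$ is strictly decreasing.

\begin{lemma}
\label{words}
{\em (a)} The number of ones of $w$ at sites $\geq a$ is $Z_\la(h(a))$.

\noin
{\em (b)} For $i<j\leq\ell$, we have $(i,j)\in\cC(\la)$ if and only if
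$\be_i+\be_j<0$.
\end{lemma}
\begin{proof}
(a) Let $b$ be the site of the $c$-th one from the right. Then $\la'_c$
counts all the twos and the zeros before $b$, so (\ref{hdef}) gives
$h(b)=\la'_c+k+1-c$. As $w_b\neq 2$, we have $b\geq a$ if and only if
$h(b)\geq h(a)$.

(b) If $\be_i$ and $\be_j$ are positive, then $\la_i+\la_j\leq 2k$. If
both are negative, then $\la_i+\la_j>2k+\be_j-\be_i\geq 2k+j-i$. If
$\be_i=-a<0<b=\be_j$, then (\ref{hdef}) gives $h(a)=\la_i+i-k$ and
$h(b)=j+k-\la_j$. Hence $(i,j)\in\cC(\la)$ exactly when $h(a)>h(b)$,
that is, when $a>b$.
\end{proof}

We define linear operators $\xi_0,\ldots,\xi_{N-1}$ on the span of the
words of length $N$. For $a\geq 1$, the operator $\xi_a$ interchanges
$w_a$ and $w_{a+1}$ if $w_a<w_{a+1}$. The operator $\xi_0$ replaces $w_1$
by $0$ if $w_1=2$. In all other cases $\xi_aw=0$. Each of the four moves
$01\mapsto 10$, $02\mapsto 20$, $12\mapsto 21$, $2\mapsto 0$ removes one
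box from the shape, and none of them increases the last letter of a word.
Set
\[
C_N(z)=(1+z\xi_{N-1})\cdots(1+z\xi_1)(1+2z\xi_0)
(1+z\xi_1)\cdots(1+z\xi_{N-1}).
\]

\section{The exchange relation}
\label{exchsec}

\subsection{The integral}
In this section $x=(x_1,\ldots,x_m)$ is finite. As we are proving
polynomial identities, we may take the $x_i$, the $y_j$, and $z$ to be
complex numbers of modulus less than $1$. Let $t=(t_1,\ldots,t_N)$ be any
vector with one entry $\pm z$ and all other entries zero, and put
$t_{-a}=-t_a$. For $b$ in the set $S=\{\pm1,\ldots,\pm N\}$, let
\[
f_b(u)=\frac{u^k\,\ti(u)}{u^{N-1}(u-z)}\,\prod_{c\in S,\ c>b}(u-t_c).
\]
Only the last product depends on $t$. For any $\be\in S^\ell$, define
\[
I_\be(t)=\oint\cdots\oint\ \prod_{j=1}^\ell f_{\be_j}(u_j)\,
\prod_{i<j}(u_j-u_i)\prod_{i<j,\ \be_i+\be_j<0}(u_i+u_j)^{-1}\,
\prod_{j=1}^\ell\frac{du_j}{2\pi\sqrt{-1}},
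\]
where $u_j$ runs counterclockwise over the circle $|u_j|=j$. When $\be$
is the index sequence of a word $w$, we write $I_w(t)$, and we extend
this notation linearly in $w$.

\begin{lemma}
\label{ends}
Let $t^{\pm}=(0,\ldots,0,\pm z)$. If $w$ has shape $\la$ and $w_N=0$, then
\[
I_w(t^+)=\Ti_\la(x\,;y)\quad\text{and}\quad I_w(t^-)=\Ti_\la(x,z\,;y).
\]
\end{lemma}
\begin{proof}
Let $\ti^\pm(u)=\ti(u)(u\mp z)/(u-z)$, so that $\ti^+=\ti$, while $\ti^-$
is the series for the variables $(x,z)$. At $t=t^\pm$ and for $0<a<N$ we
have
\[
f_{-a}(u)=u^{k+a-1}\ti^\pm(u),\qquad f_a(u)=u^{k-a}\ti^\pm(u),\qquad
f_N(u)=u^{k-N}\ti(u)\frac{u}{u-z}.
\]
Take a factor $u_j$ out of each $u_j\pm u_i$ with $i<j$. The net power of
$u_j$ extracted is $\#\{i<j\ |\ \be_i+\be_j>0\}$. This equals $0$ if
$\be_j<0$, and $\#\{b<a\ |\ w_b\neq 1\}$ if $\be_j=a>0$. By Lemma
\ref{words}(b), the integrand is therefore
\[
\prod_{j=1}^\ell u_j^{\la_j-1}\ti^\pm(u_j)\,\prod_{i<j\leq\ell}(1-u_i/u_j)
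\prod_{(i,j)\in\cC(\la),\ j\leq\ell}(1+u_i/u_j)^{-1},
\]
except that $\ti^\pm(u_\ell)$ is replaced by another power series in
$1/u_\ell$ with constant term $1$. Since $\la_\ell=0$, only this constant
term contributes. Now expand in the ratios $u_i/u_j$, which have modulus
less than $1$. The residue of $u^{r-1}\ti^\pm(u)$ is the coefficient of
$u^{-r}$ in $\ti^\pm(u)$, so $u_i/u_j$ acts as $R_{ij}$, and we obtain
(\ref{thetadef}).
\end{proof}

\begin{lemma}
\label{vanish}
If $\be_j=\be_{j+1}$ for some $j$, then $I_\be(t)=0$.
\end{lemma}
\begin{proof}
Put $b=\be_j$, $u=u_j$, $u'=u_{j+1}$, and fix the other variables on
their circles. The integrand is antisymmetric in $u$ and $u'$. In the
region $j\leq|u|,|u'|\leq j+1$ it is holomorphic if $b>0$, and has at
most a simple pole along $u'=-u$ if $b<0$. Let $J(r,r')$ be its integral
over $|u|=r$, $|u'|=r'$. Then
\[
2J(j,j+1)=J(j+\tfrac12,j+1)+J(j,j+\tfrac12)
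=J(j+\tfrac12,j+1)-J(j+\tfrac12,j).
\]
The right hand side is zero if $b>0$. If $b<0$, it is the integral over
$|u|=j+\frac12$ of the residue at $u'=-u$, so it suffices to show that
this residue is a polynomial in $u$.

Each remaining variable $u_i$ contributes the factor $u_i^2-u^2$ if
$\be_i+b\geq 0$, and $1$ otherwise. The rest of the residue is a constant
multiple of $uf_b(u)f_b(-u)$. Since $b<0$, the product in the definition
of $f_b$ contains $\prod_{c>0}(u-t_c)=u^{N-1}(u\pm z)$. Thus $f_b(u)$ is
a polynomial times $u^k\ti(u)(u\pm z)/(u-z)$. In $f_b(u)f_b(-u)$ the
fractions involving $z$ and the $x_i$ all cancel, and a polynomial
remains.
\end{proof}

\subsection{Moving a parameter}
For $1\leq a<N$, let $t^{(a)}$ be obtained from $t$ by interchanging
$t_a$ and $t_{a+1}$, and set $\delta_a=t_a-t_{a+1}$. Let $t^{(0)}$ be
obtained by negating $t_1$, and set $\delta_0=-2t_1$.

\begin{prop}
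\label{exch}
For every word $w$ and $0\leq a<N$, we have
\[
I_w(t)=I_w(t^{(a)})+\delta_a\,I_{\xi_aw}(t^{(a)}).
\]
\end{prop}
\begin{proof}
Let $a\geq 1$. Every $f_b$ is symmetric in $t_a$ and $t_{a+1}$, except for
\[
f_{-a-1}(u)=(u+t_a)\,f_{-a}(u)\quad\text{and}\quad
f_a(u)=(u-t_{a+1})\,f_{a+1}(u).
\]
The first of these occurs in $I_w$ when $w_{a+1}=2$, and the second when
$w_a=0$. Raising the index $-a-1$ to $-a$, or $a$ to $a+1$, does not
change the sign of its sum with any index coming from a site other than
$a$ and $a+1$. We compute $D=I_w(t)-I_w(t^{(a)})$ according to the
letters $w_aw_{a+1}$.

If neither exceptional factor occurs, then $w_a\geq w_{a+1}$, and both
$D$ and $\xi_aw$ are zero. If exactly one occurs, then
$D=\delta_aI_\gamma(t^{(a)})$, where $\gamma$ is obtained by raising the
corresponding index. For the letters $12$ and $01$, $\gamma$ is the index
sequence of $\xi_aw$. For $22$ and $00$, it has two equal adjacent
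entries, so $D=0$ by Lemma \ref{vanish}, and again $\xi_aw=0$. If both
occur, then the letters are $02$. Let $u$ and $u'$ be the variables with
indices $-a-1$ and $a$. These indices have a negative sum, so the
integrand contains
\[
\frac{(u+t_a)(u'-t_{a+1})}{u+u'}\,f_{-a}(u)f_{a+1}(u').
\]
By (\ref{key}), forming $D$ replaces the fraction by $\delta_a$. The new
indices $-a$ and $a+1$ have a positive sum, so
$D=\delta_aI_{\xi_aw}(t^{(a)})$.

Finally, let $a=0$. Every $f_b$ is even in $t_1$, except for
$f_{-1}(u)=(u-t_1)f_1(u)$, which occurs when $w_1=2$. Raising $-1$ to $1$
does not change the sign of its sum with any other index, and the result
follows in the same way.
\end{proof}

Start from $t=t^-$ and apply Proposition \ref{exch} for
$a=N-1,\ldots,1,0,1,\ldots,N-1$ in turn. The entry $-z$ travels to the
first site, becomes $z$, and travels back. At each step $\delta_a=z$,
except that $\delta_0=2z$. We conclude that
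\begin{equation}
\label{trip}
I_w(t^-)=I_{C_N(z)w}(t^+).
\end{equation}
By Lemma \ref{ends}, this is a branching rule for theta polynomials.

\begin{example}
Let $k=1$ and $\la=(3,1)$, with word $0210$. Then
\[
C_4(z)\,[0210]=[0210]+2z\,[2010]+2z^2\,[0010]+2z^2\,[2100]+2z^3\,[0100],
\]
so $\Ti_{3,1}(x,z\,;y)=\Ti_{3,1}+2z\,\Ti_{2,1}+2z^2\,\Ti_{1,1}
+2z^2\,\Ti_2+2z^3\,\Ti_1$, with the terms on the right evaluated at
$(x\,;y)$.
\end{example}

\section{Admissible pairs and $k$-horizontal strips}
\label{stripsec}

\subsection{The matrix of $C_N$}
Let $w$ and $v$ be words of length $N$ with equally many ones. For
$i=1,2$ and each site $a$, put
\[
d_i(a)=\#\{b\geq a\ |\ w_b\geq i\}-\#\{b\geq a\ |\ v_b\geq i\},
\qquad d(a)=(d_1(a),d_2(a)).
\]
We call the pair $(w,v)$ {\em admissible} if at every site $a$

\medskip
\noin
(A) \ $d_1(a)$ and $d_2(a)$ lie in $\{0,1\}$;

\smallskip
\noin
(B) \ $d(a)\neq(0,1)$ if $w_a=v_a=0$, and $d(a)\neq(1,0)$ if $w_a=v_a=2$.

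\medskip
\noin
Let $\rho(w,v)$ be the number of maximal intervals of sites on which
$d(a)\neq(0,0)$. Note that (B) always holds at the last site.

\begin{prop}
\label{count}
The coefficient of $v$ in $C_N(1)\,w$ is $2^{\rho(w,v)}$ if $(w,v)$ is
admissible, and $0$ otherwise.
\end{prop}
\begin{proof}
We use induction on $N$, for all $k$ at once. If $N=1$, then $w=v$, or
$(w,v)=(2,0)$, or $(w,v)=(0,2)$. The coefficients are $1$, $2$, and $0$,
as required. For $N\geq 2$ we have
\[
C_N(1)=(1+\xi_{N-1})\,C_{N-1}(1)\,(1+\xi_{N-1}),
\]
where the middle factor acts on the first $N-1$ letters. Write
$w=w^*\s\tau$ and $v=v^*\s'\tau'$, displaying the last two letters. Each
use of $\xi_{N-1}$ strictly decreases the last letter. If $\tau<\tau'$,
then the coefficient is zero and (A) fails at $N$. If $\tau=\tau'$, then
$\xi_{N-1}$ is not used, and we may delete the last letter of both words.

Suppose that $\tau>\tau'$, so that (A) holds at $N$ and $d(N)\neq(0,0)$.
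Either the first $\xi_{N-1}$ to act is used alone, or the second is used
alone, or both are used. The table gives the condition for each case to
be possible, and the pair of words that $C_{N-1}(1)$ must then connect.
\[
\begin{array}{lll}
\text{first:} & \s=\tau', & (w^*\tau,\ v^*\s');\\
\text{second:} & \s'=\tau, & (w^*\s,\ v^*\tau');\\
\text{both:} & \tau'<\s=\s'<\tau,\quad & (w^*\tau,\ v^*\tau').
\end{array}
\]
In each case the shorter pair arises by deleting a letter common to
$\s\tau$ and $\s'\tau'$, so it has the same $d(1),\ldots,d(N-1)$ as
$(w,v)$. We may therefore assume that $(w,v)$ satisfies (A) at all sites
and (B) at all sites $a\leq N-2$, since otherwise the coefficient is zero
by induction. All the shorter pairs that occur are then admissible.

We claim that some case is possible if and only if (B) holds at $N-1$.
If $\s=\s'$, then $d(N-1)=d(N)$, and both statements say that
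$\tau'\leq\s\leq\tau$. If $\s\neq\s'$, then (B) is vacuous at $N-1$.
Condition (A) at $N-1$ says that the intervals $(\s',\s]$ and
$(\tau',\tau]$ are disjoint, if $\s>\s'$, and that
$\tau'\leq\s<\s'\leq\tau$, if $\s<\s'$. As there are only three letters,
either alternative forces $\s=\tau'$ or $\s'=\tau$. This proves the claim.

Two cases are possible at once exactly when $\s=\tau'$ and $\s'=\tau$,
that is, when $d(N-1)=(0,0)$. Then $\rho(w,v)$ exceeds the value of
$\rho$ on both shorter pairs by one. Otherwise at most one case is
possible, and $\rho$ is unchanged. This completes the induction.
\end{proof}

\subsection{Comparison with diagrams}
It remains to read conditions (A) and (B) on the Young diagram.

\begin{prop}
\label{dict}
Let $w$ and $v$ be words of length $N$ with shapes $\la$ and $\mu$, where
$\mu\subset\la$. Then $\mu\rsa\la$ if and only if $(w,v)$ is admissible,
and in this case $n(\la/\mu)=\rho(w,v)$.
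\end{prop}
\begin{proof}
The case $\mu=\la$ is immediate, so let $\mu\neq\la$, and let $\nu$ be as
in Definition \ref{stripdef}. Trailing zeros common to both words affect
neither admissibility nor $\rho$, so we may take $N=\nu_1-k$. Then
$N>\ell(\la)+k$ and $w_N=v_N=0$. Throughout, $h$ and $B_a$ refer to $\la$.

\smallskip
\noin
{\em Step 1: the relation $\la\to\nu$.}
By a {\em domino} we mean two boxes of $\la/\mu$, one directly above the
other. We have $\nu'_c=\mu'_c+1$ for $c\leq k+N$. Hence $\nu\ssm\la$ is a
horizontal strip, $\la\ssm\nu$ consists of the lower boxes of the
dominoes, and the left boxes named in (a) and (b) are precisely the left
boxes of $\la/\mu$. Column $k+a$ of $\la/\mu$ has $d_2(a)$ boxes. Both
sides of the asserted equivalence thus require $d_2(a)\in\{0,1\}$ for all
$a$, and we assume this from now on.

Call the site $a$ {\em free} if $d_2(a)=0$. The right boxes of
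$\nu\ssm\la$ are the $B_a$ with $a$ free. Let $L(s)=Z_\la(s)-Z_\mu(s)$,
which is the number of left boxes of $\la/\mu$ of level $s$. Then
$\la\to\nu$ amounts to the following three conditions.

\medskip
\noin
(H1) \ $\la/\mu$ contains no $2\times2$ square; equivalently,
$L(s)\leq1$ for all $s$.

\smallskip
\noin
(H2) \ If $L(s)>0$, then at most one free site $a$ has $h(a)=s$.

\smallskip
\noin
(H3) \ If a domino has levels $s,s+1$, then there are free sites $a,a+1$
with $h(a)=s$ and $h(a+1)=s+1$.

\medskip
A left box of $\la/\mu$ lies in a row $r\geq\mu'_{k+1}+1\geq\la'_{k+1}$.
Its level therefore lies between $h(1)$ and $\ell(\la)+k<h(N)$, and so is
a value of $h$. If $h(a+1)=h(a)$, then $w_a=2$ and $d_2(a+1)\leq d_2(a)$,
with equality exactly when $v_a=2$. If $h(a+1)>h(a)$, then $w_a\neq2$ and
$d_2(a)\leq d_2(a+1)$. It follows that (H2) and (H3) are respectively
equivalent to

\medskip
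\noin
(H2$'$) \ No free site $a$ has $w_a=v_a=2$ and $L(h(a))>0$.

\smallskip
\noin
(H3$'$) \ If a domino has levels $s,s+1$, then every $a$ with $h(a)=s+1$
is free.

\medskip
\noin
{\em Step 2: conditions {\em (A)} and {\em (B)}.}
The function (\ref{hdef}) for $\mu$ is $h(a)-d_2(a)$. Applying Lemma
\ref{words}(a) to both words gives
\begin{equation}
\label{d1}
d_1(a)=\begin{cases}
L(h(a)) & \text{if $a$ is free},\\
1+Z_\la(s+1)-Z_\mu(s) & \text{if $a$ is not free and $h(a)=s+1$}.
\end{cases}
\end{equation}
The second expression is nonnegative, since
$1+Z_\la(s+1)\geq Z_\la(s)\geq Z_\mu(s)$. It exceeds $1$ exactly when
some column is counted by $Z_\la(s+1)$ but not by $Z_\mu(s)$, that is,
when there is a domino with levels $s,s+1$. So (A) says that (H3$'$)
holds and that $L(h(a))\leq1$ for all free $a$. A $2\times2$ square with
two boxes of level $s$ contains a domino with levels $s-1,s$, and then
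(H3$'$) provides a free site $a$ with $h(a)=s$. Hence (A) is equivalent
to (H1) and (H3$'$) together.

Given (A), the second half of (B) is (H2$'$), by (\ref{d1}). The first
half of (B) is automatic. Indeed, suppose that $w_a=v_a=0$ and $a$ is not
free. Then $a<N$, $d(a+1)=d(a)$, and $h(a+1)=h(a)+1$. Lemma
\ref{words}(a) gives $Z_\la(h(a)+1)=Z_\la(h(a))$, so (\ref{d1}) yields
$d_1(a)=d_1(a+1)=1+L(h(a))\geq1$. This proves the equivalence.

\smallskip
\noin
{\em Step 3: the exponent.}
The set $\A$ consists of the $B_a$ with $a$ free and $L(h(a))=0$, that
is, with $d(a)=(0,0)$. Since $\la$ is $k$-strict, $B_a$ and $B_{a+1}$
always have a common vertex. The components of $\A$ therefore correspond
to the maximal intervals of sites on which $d$ vanishes. As $d(N)=(0,0)$,
the number of these intervals that avoid the site $1$ is $\rho(w,v)$.
\end{proof}

\begin{example}
Let $k=2$, $\la=(4,2,1)$, and $\mu=(3,2)$, so that $w=021010$ and
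$v=201100$. The non-zero values of $d$ are $d(2)=(1,1)$ and $d(5)=(1,0)$.
The pair is admissible and $2^{n(\la/\mu)}=4$, in agreement with
\cite[Example 6]{T1}.
\end{example}

\section{The reduction formula and tableaux}
\label{tabsec}

\subsection{}
We can now put (\ref{trip}) in its final form, which is the reduction
formula of \cite[Thm.\ 4]{T1}.

\begin{thm}
\label{reduct}
For every $k$-strict partition $\la$ and $x=(x_1,\ldots,x_m)$, $m\geq0$,
\[
\Ti_\la(x,z\,;y)=\sum_{\mu\rsa\la}2^{n(\la/\mu)}\,z^{|\la|-|\mu|}\,
\Ti_\mu(x\,;y).
\]
\end{thm}
\begin{proof}
Choose a word $w$ of shape $\la$ that ends in $0$, and let $N$ be its
length. Every word $v$ occurring in $C_N(z)\,w$ also ends in $0$. Since
each $\xi_a$ removes one box, the shape $\mu$ of $v$ is contained in
$\la$, and the coefficient of $v$ is $z^{|\la|-|\mu|}$ times its
coefficient in $C_N(1)\,w$. By Propositions \ref{count} and \ref{dict},
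the latter is $2^{n(\la/\mu)}$ if $\mu\rsa\la$, and $0$ otherwise. Now
apply Lemma \ref{ends} to both sides of (\ref{trip}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Use Theorem \ref{reduct} to remove $x_m,\ldots,x_1$ one at a time. This
gives
\[
\Ti_\la(x_1,\ldots,x_m\,;y)=\sum_{\mu,\,T}2^{n(T)}\,x^T\,\Ti_\mu(0\,;y),
\]
where $T$ runs over the $k$-tableaux of shape $\la/\mu$ with entries at
most $m$, and $x^T$ has a factor $x_i$ for each entry $i$.

At $x=0$, $\ti_r$ is the elementary symmetric polynomial $e_r(y)$, which
vanishes for $r>k$. Raising operators never decrease the first index, so
$\Ti_\mu(0\,;y)=0$ if $\mu_1>k$. If $\mu_1\leq k$, then $\cC(\mu)$ is
empty, and the Vandermonde identity turns (\ref{thetadef}) into
\[
\Ti_\mu(0\,;y)=\det\bigl(e_{\mu_i+j-i}(y)\bigr)_{i,j}.
\]
This determinant is the Schur polynomial $s_{\mu'}(y)$, which is the
generating function for the semistandard tableaux of the conjugate shape
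$\mu'$ with entries at most $k$ \cite[I.(3.5) and I.(5.12)]{M}. In both
cases, then, $\Ti_\mu(0\,;y)$ is the generating function for the fillings
of $\mu$ by $1',\ldots,k'$ that increase strictly along rows and weakly
down columns. Such a filling together with $T$ is a $k$-bitableau of
shape $\la$. Since $m$ is arbitrary, the theorem follows. \qed

\end{document}
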